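\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Exact Ground State of the $q$-deformed BCS Model and a Stable $q$-deformed Sarma Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-deformed BCS ($q$BCS) theory predicts a Sarma-like ordered phase on the basis of mean-field Green's functions. In this paper we treat its algebra as a quantum many-body problem. We identify it with the quon algebra in Nambu space and prove a sharp exclusion principle, which shows that the predicted densities belong to no quantum state at fixed $q\neq1$. A thermodynamic limit does exist when $q=e^{-\lambda/M}$, where $M$ is the number of levels. On the space in which every level is paired or holds one majority particle, we obtain the exact ground-state energy of the interacting Hamiltonian for every band, coupling, polarization and $\lambda$. It is the BCS functional with a quasiparticle energy dressed by a Liouville field. We then prove, on this space and on the whole Fock space, that a partially polarized condensate is the global ground state of a narrow band in an interval of fields once $\lambda$ exceeds the root $\lambda_c\approx1.256$ of $e^\lambda=1+2\lambda$. The threshold is sharp in the narrow-band limit.
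\end{abstract}
\maketitle

\section{Introduction}
Oscillators with $q$-deformed commutation relations came into physics as realizations of quantum algebras \cite{qosc} and as quons, which interpolate between bosons and fermions \cite{Greenberg}. Quons have a positive Fock space \cite{BS91}, but their many-body theory is delicate. For example, the free quon gas is not extensive \cite{Werner}.

Pairing of such particles has been studied along two lines. Avancini et al.\ solved one- and two-level pairing models after projecting on antisymmetric states, and they already scaled $\ln q$ with the inverse degeneracy \cite{Avancini}. Hou, Huang, He and Guo introduced a two-component algebra with reciprocal deformation parameters, solved its mean-field Green's function equations, and found a breached-pair solution, the $q$Sarma phase \cite{HHHG}. That theory was later carried to the BCS--BEC crossover \cite{HHGG}. The last two works do not construct a state having these Green's functions, and they do not test its stability. The second point matters because the ordinary Sarma state with two Fermi surfaces \cite{Sarma,LW} is unstable in the simplest models. Known ways of stabilizing it use a momentum-dependent interaction with a large mass ratio \cite{Forbes}, or several bands \cite{HZ}.

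In this paper we settle both points at zero temperature. We first show that the algebra of Ref.~\cite{HHHG} has a positive representation, but that its equations of state cannot hold in any representation (Theorem~\ref{t1}). We then solve the model in the scaling limit to which this obstruction leads, with neither a mean-field assumption nor a projection on antisymmetric states (Theorems~\ref{t2} and~\ref{t3}). Finally we prove that the deformation stabilizes a Sarma phase with one band, equal masses and a constant interaction (Theorem~\ref{t4}).

Our solution uses chord diagrams weighted by their crossings. Liouville actions for such weights are known from the SYK model \cite{SYK} and from the Mallows measure \cite{Starr}, and we borrow that idea. The actions derived here, and the proof that their static solution gives the exact energy, are to our knowledge new.

Section~\ref{s2} treats noninteracting $q$-fermions, Sec.~\ref{s3} solves the $q$BCS model, and Sec.~\ref{s4} gives the phase diagram. The longer proofs are in two appendices.

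\section{Noninteracting $q$-Fermions}\label{s2}
\subsection{The algebra in Nambu space}
We set $\hbar=k_B=1$ and let $k$ run over $M$ momenta, symmetric under $k\to-k$. The algebra of Ref.~\cite{HHHG} is
\begin{align}\label{alg}
\psi_{k\up}\psi^\dag_{k'\up}+q\psi^\dag_{k'\up}\psi_{k\up}=\delta_{kk'},\quad
\psi_{k\dn}\psi^\dag_{k'\dn}+q^{-1}\psi^\dag_{k'\dn}\psi_{k\dn}=\delta_{kk'},\quad
\psi_{k\up}\psi_{k'\dn}+q\psi_{k'\dn}\psi_{k\up}=0 .
\end{align}
Exchanging the spins inverts $q$, so we take $0<q<1$. Define
\begin{align}\label{nambu}
a_{k1}=\psi_{k\up},\qquad a_{k2}=q^{-1/2}\psi^\dag_{-k\dn}.
\end{align}
Then Eqs.~(\ref{alg}) and their adjoints become the single relation
\begin{align}\label{quon}
a_ia_j^\dag+qa_j^\dag a_i=\delta_{ij}
\end{align}
for $2M$ modes. This is the quon algebra. It is invariant under unitary mixing of the modes, which now includes the Bogoliubov transformations, and it implies $0\le a_i^\dag a_i\le1$.

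In its Fock space $\mathcal F$, the words $a^\dag_{j_1}\cdots a^\dag_{j_n}|0\rangle$ are linearly independent and the scalar product is positive definite \cite{BS91}. The vacuum has an empty $\up$ band and a full $\dn$ band. By Eq.~(\ref{quon}), $a_i^\dag a_i$ moves a letter $i$ from position $m$ to the front of the word with amplitude $(-q)^{m-1}$.

\subsection{Exclusion principle}
Write $[d]_q=(1-q^d)/(1-q)$.

\begin{theorem}\label{t1}
(a) In every Hilbert space representation of Eq.~(\ref{quon}), $\sum_{i=1}^da_i^\dag a_i\le[d]_q$. On the $n$-quon subspace of $\mathcal F$ the bound improves to $[\min(d,n)]_q$. An antisymmetrized state of $\min(d,n)$ of these modes has this eigenvalue.

(b) A dynamics under which some mode evolves as $\alpha(t)=e^{-iEt}\alpha$ with $E<0$ has no ground state, and no equilibrium (KMS) state at any finite temperature.
\end{theorem}
The weaker bound $(1-q)^{-1}$ in Fock space is contained in the estimates of Ref.~\cite{BS94}.

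\begin{proof}
(a) Let $X=\sum_{i\le d}a_i^\dag a_i$. Take auxiliary ordinary fermions $c_1,\dots,c_d$, and let $R_m$ be the restriction of $\sum_ic_i^\dag\otimes a_i$ to states with $m$ of them. Equation~(\ref{quon}) and the Cauchy--Schwarz inequality give
\[
R_{m-1}R_{m-1}^\dag=m-qX+qR_m^\dag R_m,\qquad R_m^\dag R_m\le(m+1)X .
\]
Hence $x_m=\|R_m\|^2/(m+1)$ satisfies $x_{m-1}\le1+qx_m$. Since $x_0=\|X\|$ and $x_d=0$, the first bound follows. In $\mathcal F$, let $R_m$ act on states with $n-m$ quons, so that also $x_n=0$. On an antisymmetrized state, moving letter $m$ to the front gives the sign $(-1)^{m-1}$, so the eigenvalue of $X$ is $\sum_mq^{m-1}$.

(b) Put $x=\alpha^\dag\alpha$ and $f(x)=1-qx$. Since $\alpha F(x)\alpha^\dag=F(f(x))f(x)$ for any polynomial $F$, we have $\alpha^m\alpha^{\dag m}=\prod_{r=1}^mf^{\circ r}(x)$. On $[0,1]$ the iterates $f^{\circ r}$ are at least $1-q$ and converge geometrically to $(1+q)^{-1}$. Thus $c\le(1+q)^m\alpha^m\alpha^{\dag m}\le C$ with positive constants independent of $m$. The upper bound also holds for $\alpha^{\dag m}\alpha^m$, which has the same norm. The KMS identity $\langle\alpha^{\dag m}\alpha^m\rangle=e^{m\beta|E|}\langle\alpha^m\alpha^{\dag m}\rangle$ then fails for large $m$. A ground state would need $\langle\alpha\alpha^\dag\rangle=0$, whereas $\alpha\alpha^\dag\ge1-q$.
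\end{proof}

By part (a), $\sum_k\psi^\dag_{k\up}\psi_{k\up}<(1-q)^{-1}$ in any volume. The nonzero densities of Refs.~\cite{HHHG,HHGG} therefore belong to no state at fixed $q\ne1$. A nonzero density requires $1-q=O(1/M)$, and from now on we put
\begin{align}
q=e^{-\lambda/M},\qquad\lambda>0 .
\end{align}

Part (b) restricts the Hamiltonian. The one used in Ref.~\cite{HHHG} is built from operators $N_k$ and $S_k$, defined by linear commutators with the fields. In the variables (\ref{nambu}) its modes have energies $-h\pm(\xi_k^2+|\Delta|^2/q)^{1/2}$. It has no equilibrium state as soon as one of these is negative, as happens in the BCS and $q$Sarma solutions. We therefore build the kinetic and pairing energies from the fields themselves.

\subsection{Ground state in the scaling limit}
Let $\Lambda(w_1,\dots,w_d)$ be the largest eigenvalue of $\sum_iw_ia_i^\dag a_i$ on the $d!$ words that contain each of $d$ modes once. It is convex, and it is nondecreasing and 1-Lipschitz in each $w_i$. The operators $a_i^\dag a_i$ do not commute, so even this noninteracting problem is not diagonal.

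Let $\mathcal A$ be the set of bounded, Lipschitz, nondecreasing functions $\phi$ on $[0,\infty)$ with $\phi(0)=0$. Define the dressed energy $\eps_\phi(w)$ by $\eps_\phi(0)=0$ and
\begin{align}\label{eps}
w\int_0^\infty e^{-\eps_\phi(w)u-\phi(u)}\,du=1\qquad(w>0).
\end{align}
It is continuous and strictly increasing in $w$. By H\"older's inequality it is convex in $\phi$.

\begin{theorem}\label{t2}
Let $d\le M$ and $0\le w_i\le W$. Suppose that $M^{-1}\sum_i\delta_{w_i}$ converges weakly to a measure $\nu$ of mass $\rho$ with no atom at $0$. Then
\begin{align}\label{L}
\lim_{M\to\infty}\frac{\Lambda}{M}=L(\nu):=\min_{\phi\in\mathcal A}I(\phi,\nu),\qquad
I(\phi,\nu)=\frac1{4\lambda}\int_0^\infty\phi'^2\,du+\int\eps_\phi(w)\,d\nu(w).
\end{align}
The minimizer is unique. With $\eps=\eps_\phi$, it satisfies $e^{-2\lambda\rho}\le\eps'(w)\le1$ and the Liouville equation
\begin{align}\label{liou}
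\phi''(u)=-2\lambda e^{-\phi(u)}\int w^2\eps'(w)e^{-\eps(w)u}\,d\nu(w),\qquad\phi(0)=0,\quad\phi(\infty)=2\lambda\rho .
\end{align}
\end{theorem}
The proof is in Appendix~\ref{A}. As a check, for $\nu=\rho\delta_w$ the solution is $\eps=we^{-\lambda\rho}$ and $\phi=2\ln[e^{\lambda\rho}-(e^{\lambda\rho}-1)e^{-\eps u}]$. This gives $L=w(1-e^{-\lambda\rho})/\lambda$, in agreement with Theorem~\ref{t1}.

We also need the derivative of $L$. Change weights that are bounded away from zero to $w_i+sv_i$, with $v_i$ the values of a bounded continuous function $v$ of the mode label. Then $L$ is convex in $s$. It lies below $I(\phi,\cdot)$, with $\phi$ the minimizer at $s=0$, and touches it at $s=0$. Hence
\begin{align}\label{dL}
\frac{dL}{ds}\Big|_{s=0}=\int\eps'(w)\,v ,
\end{align}
integrated over the modes. So $\eps'(w)$ is the mean occupation of a mode of weight $w$.

\section{$q$-deformed BCS Theory}\label{s3}
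\subsection{Basic formalism}
Let $\xi_k=\xi_{-k}$ with $|\xi_k|\le D$, let $\bar\xi$ be their mean, and let $g>0$. We study
\begin{align}\label{H}
H=\sum_k\xi_k\big(\psi^\dag_{k\up}\psi_{k\up}+\psi^\dag_{k\dn}\psi_{k\dn}\big)-\frac gMB^\dag B,\qquad B=\sum_k\psi_{-k\dn}\psi_{k\up}.
\end{align}
The number $n_k$ of letters $k1$ and $k2$ in a word is conserved. In terms of particle numbers, $n_k-1=N_{k\up}-N_{-k\dn}$. With $n=\sum_kn_k$, the Hamiltonian in a field is
\begin{align}
H_h=H-h(N_\up-N_\dn)=H+|h|(n-M),\qquad h\le0 .
\end{align}
For $h>0$ it would be unbounded below on $\mathcal F$, so $\dn$ is the majority species.

Let $\mathcal P\subset\mathcal F$ be the invariant subspace with all $n_k\le1$. In it each level is either paired ($n_k=1$) or blocked by one $\dn$ particle ($n_k=0$). At $q=1$ such configurations describe the BCS, Sarma and polarized normal states. The fraction of paired levels is $\rho=n/M$, and the polarization per level is $1-\rho$.

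For a one-body matrix $A$, write $Q(A)=\sum_{ij}A_{ij}a_i^\dag a_j$. Let $\tau_j$ be the Pauli matrices on the Nambu index. The next lemma extends the approximating-Hamiltonian principle \cite{BZT} to $q$-fermions, whose bilinears do not close under commutation. It is proved in Appendix~\ref{B}.

\begin{lemma}\label{mf}
Uniformly over the joint eigenspaces of the $n_k$ in $\mathcal F$,
\[
\frac{\min\operatorname{spec}H}{M}=\bar\xi+\min_{\Delta\ge0}\Big[\frac{\Delta^2}g-\frac1M\max\operatorname{spec}Q(\Delta\tau_1-\xi\tau_3)\Big]+O(M^{-2/3}).
\]
The analogous formula holds when the two spins have different bounded dispersions.
\end{lemma}

\subsection{Equations of state}
Suppose that the distribution of the $\xi_k$ converges to a probability measure $\sigma$ without atoms. Let $\sigma_\rho$ be its restriction to $|\xi|>\xi_0$, with $\xi_0$ chosen so that the mass is $\rho$. Put $E=\sqrt{\xi^2+\Delta^2}$, and let $\nu_{\Delta,\rho}$ be the distribution of $E$ under $\sigma_\rho$.

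\begin{theorem}\label{t3}
On $\mathcal P$, for all $\lambda,g>0$, the following hold.

(a) For $n/M\to\rho$, the ground-state energy of $H$ per level converges to
\begin{align}\label{e}
e(\rho)=\bar\xi+\min_{\Delta\ge0}\Big[\frac{\Delta^2}g-L(\nu_{\Delta,\rho})\Big].
\end{align}
Up to $o(M)$ levels, the blocked levels of a ground state are those with $|\xi|<\xi_0$.

(b) The ground-state energy of $H_h$ per level converges to
\begin{align}\label{Om}
\Omega=\bar\xi+\min_{\Delta\ge0}\,\sup_{\phi\in\mathcal A}\Big[\frac{\Delta^2}g-\frac1{4\lambda}\int_0^\infty\phi'^2\,du-\int\max\big(\eps_\phi(E),|h|\big)\,d\sigma\Big].
\end{align}

(c) Let $\Delta>0$ minimize Eq.~(\ref{e}), and let $\eps$ be the dressed energy for $\nu_{\Delta,\rho}$. Then
\begin{align}\label{gap}
\frac1g=\int_{|\xi|>\xi_0}\frac{\eps'(E)}{2E}\,d\sigma .
\end{align}
If the minimizer is unique, then $g^2\langle B^\dag B\rangle/M^2\to\Delta^2$. In that case the occupations $\langle\psi^\dag_k\psi_k\rangle$ converge weakly to $n_\up=0$, $n_\dn=1$ for $|\xi|<\xi_0$, and to
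\begin{align}\label{occ}
n_\up=\frac{\eps'(E)}2\Big(1-\frac\xi E\Big),\qquad n_\dn=1-\frac{\eps'(E)}2\Big(1+\frac\xi E\Big)\qquad\text{for }|\xi|>\xi_0 .
\end{align}
\end{theorem}
Uniqueness holds for all but countably many $g$, because $e$ is concave in $1/g$ with slope $\Delta^2$.

\begin{proof}
(a) Fix the set of paired levels and diagonalize $\Delta\tau_1-\xi_k\tau_3$ at each $k$. The space splits into sectors with weights $\pm E_k$. By monotonicity of $\Lambda$, the best sector has all signs positive, and the best set has the largest $|\xi_k|$. Lemma~\ref{mf} and Theorem~\ref{t2} give Eq.~(\ref{e}). The convergence is locally uniform in $\Delta$ by the Lipschitz bound. Any other limiting distribution of paired levels gives a measure $\nu'$ with
\[
L(\nu')\le I(\phi,\nu')<I(\phi,\nu_{\Delta,\rho})=L(\nu_{\Delta,\rho}),
\]
where $\phi$ is the minimizer for $\nu_{\Delta,\rho}$. Its energy is therefore strictly higher.

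(b) We have $\Omega=\min_\rho[e(\rho)-|h|(1-\rho)]$. The function $I(\phi,\nu_{\Delta,\rho})+|h|(1-\rho)$ is convex in $\phi$, and continuous and concave in $\rho\in[0,1]$. The minimax theorem \cite{Sion} lets us maximize over $\rho$ first, which gives Eq.~(\ref{Om}).

(c) Equation~(\ref{gap}) follows from Eq.~(\ref{dL}). For the occupations, keep the paired set fixed and add $s\sum_kf(\xi_k)\psi^\dag_{k\up}\psi_{k\up}$ to $H$, with $f$ continuous. The weight of a paired level becomes $E-\frac s2f(1-\xi/E)+O(s^2)$. The limiting functional is concave in $s$ and has a unique minimizer at $s=0$. Its minimum over $\Delta$ is therefore differentiable there, with the derivative given by Eq.~(\ref{dL}). The energies at finite $M$ are also concave in $s$, so their derivatives converge. This gives $n_\up$. The same argument gives $n_\dn$ and, on varying $g$, the limit of $\langle B^\dag B\rangle$.
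\end{proof}

Setting $\phi=0$ in Eq.~(\ref{Om}) recovers the ordinary BCS functional. Projecting on antisymmetric states, as in Ref.~\cite{Avancini}, would replace $\eps'(E)$ by the constant $(1-e^{-\lambda\rho})/(\lambda\rho)$. The difference is large at weak coupling. For $d\sigma=d\xi/2D$ and $\rho=1$,
\begin{align}\label{weak}
\ln\frac D\Delta\sim\frac{2De^{2\lambda}}g\qquad(g\to0).
\end{align}
To see this, note that $e^{-2\lambda}\le\eps'\le1$ forces $0<\Delta\le g/2$. By Eq.~(\ref{tail}) below, $\phi(u)\to2\lambda$ uniformly in $\Delta$. Hence
\[
\eps'(w)=\frac{\big(\int e^{-\eps u-\phi}du\big)^2}{\int ue^{-\eps u-\phi}du}\longrightarrow e^{-2\lambda}\qquad(w\to0)
\]
uniformly as well, and Eq.~(\ref{gap}) gives Eq.~(\ref{weak}).

\section{Stability of the $q$Sarma Phase}\label{s4}
We first recall why ordinary fermions with the density of states $d\xi/2D$ have no stable Sarma phase. In a Sarma state $\xi_0=\sqrt{h^2-\Delta^2}$ lies in $(0,D)$. The derivative of the BCS functional with respect to $\Delta^2$ is then
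\[
\frac1g-\frac1{2D}\ln\frac{D+\sqrt{D^2+\Delta^2}}{|h|+\xi_0}.
\]
It decreases strictly with $\Delta$, so a Sarma solution is never a minimum, for any $g$, $D$ and $h$.

The deformation changes this. Let $\lambda_c\approx1.256$ be the positive root of $e^\lambda=1+2\lambda$, and define
\[
\gamma=\frac{2\lambda|h|}g,\qquad\gamma_0(\lambda)=e^{-\lambda}(1-e^{-\lambda}),\qquad\gamma_c=\gamma_0(\lambda_c)\approx0.204,\qquad G(y)=2\gamma y-(1-e^{-y})^2 .
\]

\begin{theorem}\label{t4}
Let $h<0$, and consider ground states of $H_h$ with definite $n$, either on $\mathcal P$ or on all of $\mathcal F$. The $\xi_k\in[-D,D]$ are arbitrary.

(a) Let $\lambda>\lambda_c$ and $\gamma_0(\lambda)<\gamma<\gamma_c$, and put $e^{-y_*}=\frac12(1-\sqrt{1-4\gamma})$. Then $G(y_*)<\min\{0,G(\lambda)\}$. Suppose that
\begin{align}\label{cond}
D\le|h|,\qquad(2\lambda D/g)^2<\min\{0,G(\lambda)\}-G(y_*).
\end{align}
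Then there is $c>0$ such that, for large $M$, every ground state has $c\le n/M\le1-c$ and $\langle B^\dag B\rangle\ge cM^2$. Letting $M\to\infty$ and then $D\to0$,
\begin{align}\label{sarma}
\frac nM\to\frac{y_*}\lambda,\qquad\frac{g\langle B^\dag B\rangle^{1/2}}M\to\frac g{4\lambda}\big(1+\sqrt{1-4\gamma}\big).
\end{align}

(b) If $\lambda\le\lambda_c$, then for every $h$ all limit points of $n/M$ in the same limit lie in $\{0,1\}$.
\end{theorem}

\begin{proof}
Put $x=[\min(n,M)]_q/M$. Discarding the negative weights and applying Theorem~\ref{t1} gives $Q(\Delta\tau_1-\xi\tau_3)\le Mx\sqrt{D^2+\Delta^2}$. For $n\le M$, an antisymmetrized state of $n$ modes $(a_{k1}+a_{k2})/\sqrt2$ lies in $\mathcal P$ and gives this operator the expectation value $Mx\Delta$. We also have $x\sqrt{D^2+\Delta^2}\le(D^2+\Delta^2)/g+gx^2/4$. By Lemma~\ref{mf}, the lowest energy $\mathcal E_n$ of $H$ at given $n$ satisfies
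\begin{align}\label{sand}
-\frac{gx^2}4-\frac{D^2}g-o(1)\le\frac{\mathcal E_n}M-\bar\xi\le-\frac{gx^2}4+o(1).
\end{align}
The lower bound holds for all $n$, and the upper bound for $n\le M$.

For $y=\lambda n/M\le\lambda$ we have $-gx^2/4+|h|n/M=(g/4\lambda^2)G(y)+o(1)$. For $n>M$ the same holds if $G$ is continued beyond $\lambda$ with slope $2\gamma$. Thus every limit point $y$ of a sequence of ground states obeys
\begin{align}\label{near}
G(y)\le\min_{[0,\lambda]}G+(2\lambda D/g)^2 .
\end{align}

It remains to minimize $G$. Write $G(y)=y[2\gamma-U(y)]$ with $U(y)=(1-e^{-y})^2/y$. The derivative $U'$ has the sign of $1+2y-e^y$, so $U$ increases strictly up to its maximum $U(\lambda_c)=2\gamma_c$. If $\lambda\le\lambda_c$, then $G(y)>(y/\lambda)G(\lambda)$ on $(0,\lambda)$. Only the endpoints can be minimizers, which proves (b).

In case (a), $G(y)\ge2y(\gamma-\gamma_c)\ge G(\lambda_c)$ on $[0,\lambda_c]$, and $G(\lambda_c)<0$. On $[\lambda_c,\lambda]$ the function $G$ is strictly convex because $\lambda_c>\ln2$, and $G'(\lambda_c)<0<G'(\lambda)$. So $y_*$ is the unique minimizer. Equations~(\ref{cond}) and (\ref{near}) now keep $y$ in a compact subset of $(0,\lambda)$.

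The kinetic energy is at least $M\bar\xi-Dn-O(1)$. Comparing with the trial energy at $y_*$ gives
\[
\frac{g\langle B^\dag B\rangle}{M^2}\ge\frac g{4\lambda^2}|G(y_*)|+(|h|-D)\frac nM-o(1),
\]
which is the claimed long-range order. As $D\to0$, Eq.~(\ref{near}) forces $y\to y_*$, and the kinetic energy per level vanishes. Equation~(\ref{sand}) then gives Eq.~(\ref{sarma}).
\end{proof}

The same minimization gives the narrow-band phase diagram for $\lambda>\lambda_c$. The ground state is the unpolarized condensate for $\gamma\le\gamma_0(\lambda)$. It is the $q$Sarma phase for $\gamma_0(\lambda)<\gamma<\gamma_c$, where the polarization grows continuously from $0$ to $1-\lambda_c/\lambda$. At $\gamma_c$ there is a first-order transition to the fully polarized normal state. The mechanism is the exclusion principle: the pair amplitude saturates as $1-e^{-\lambda\rho}$, and this makes the energy convex in the polarization.

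The hypotheses of part (a) are explicit. For example, they hold for $\lambda=3$, $|h|=g/40$ and any $D\le g/40$. On $\mathcal P$, Theorem~\ref{t3} also locates the unpaired particles. For the density of states $d\xi/2D$ they fill the shell $|\xi|<(1-\rho)D$, with paired levels on both sides. When $\Delta$ is unique, Eq.~(\ref{occ}) shows that $n_\dn-n_\up$ jumps by at least $e^{-2\lambda\rho}$ at both edges of the shell. This is a breached-pair state with two Fermi surfaces. In the paired regions $n_\dn-n_\up=1-\eps'(E)$, so the two occupations need not agree, a feature anticipated in Ref.~\cite{HHHG}.

\section{Conclusion}
The $q$BCS algebra is the quon algebra in Nambu space. Its exclusion principle rules out a fixed deformation at nonzero density. In the limit $q=e^{-\lambda/M}$ the interacting model has an exact variational solution, and in a narrow band with $\lambda>\lambda_c$ its global ground state is a $q$Sarma phase over an interval of fields.

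These results concern zero temperature and a Hamiltonian with zero-momentum pairs only. Theorems~\ref{t1} and~\ref{t4} need no restriction on the occupation of a level. Theorem~\ref{t3} is proved on $\mathcal P$, and we have not shown that its formulas remain exact on all of $\mathcal F$.

\appendix
\section{Proof of Theorem~\ref{t2}}\label{A}
By the Lipschitz bound we may assume that all $w_i>0$. The symbol $\asymp$ denotes equality up to factors that are bounded above and below independently of the time $T$. They may depend on $M$.

\subsection{Chord representation}
Use the basis $|\pi\rangle=\operatorname{sgn}(\pi)a^\dag_{\pi_1}\cdots a^\dag_{\pi_d}|0\rangle$. Then $P_i=a_i^\dag a_i$ moves $i$ from position $m$ to the front with amplitude $q^{m-1}$. The operator $X=\sum_iw_iP_i$ is self-adjoint, and its matrix in this nonorthogonal basis is nonnegative and irreducible. So $\Lambda$ is the growth rate of the sum of the entries of $e^{TX}$.

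Expand $e^{TX}$ over the sets $\omega_i\subset[0,T]$ of times at which particle $i$ jumps to the front, with Lebesgue measure $d\omega$. A \emph{chord} is an interval between consecutive jumps of one particle. Two chords $(s,t)$ and $(s',t')$ \emph{cross} if $s<s'<t<t'$.

At the end of a chord, the particles in front are exactly those that jumped during it. Each of them owns exactly one chord that starts inside it and ends later. The total power of $q$ is therefore the number $C$ of crossings, up to $O(d^2)$ from the two ends of $[0,T]$. Hence
\begin{align}\label{Z}
\Lambda=\lim_{T\to\infty}\frac1T\ln\int e^{-\lambda C/M}\prod_iw_i^{|\omega_i|}\,d\omega .
\end{align}

For $\phi\in\mathcal A$, Eq.~(\ref{eps}) says that $p_w(u)=we^{-\eps_\phi(w)u-\phi(u)}$ is a probability density. Let $\bar p_w(u)=\int_u^\infty p_w$, and let $r_w$ be the inverse of its mean. Differentiating Eq.~(\ref{eps}) gives $r_w=w\eps_\phi'(w)$. Let $\Phi$ be the sum of $\phi(\text{length})$ over all chords, and put $\eps_i=\eps_\phi(w_i)$. Since $\bar p_w(u)\asymp e^{-\eps_\phi(w)u}$, independent stationary renewal processes with chord densities $p_{w_i}$ have the law
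\begin{align}\label{ren}
d\mathbb P_\phi\asymp e^{-T\sum_i\eps_i-\Phi}\prod_iw_i^{|\omega_i|}\,d\omega .
\end{align}

\subsection{Lower bound}
Consider the concave $\phi\in\mathcal A$ with $\phi\le2\lambda\rho$ and $\phi'\le2\lambda\rho W$. They form a convex set, compact under locally uniform convergence. For such $\phi$ the ratio $p_w/\bar p_w$ lies between $\eps_\phi(w)$ and $w$, so
\[
we^{-2\lambda\rho}\le\eps_\phi(w)\le r_w\le w .
\]
Define $J(u)=\int r_w\bar p_w(u)\,d\nu(w)$. The map $\phi\mapsto2\lambda\int_0^uJ$ sends this set into itself, and it is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point, for which $\phi'=2\lambda J$. This fixed point satisfies Eq.~(\ref{liou}) and the stated bounds on $\eps'$. From $\bar p_w(u+v)\le e^{-\eps(w)u}\bar p_w(v)$ we also get
\begin{align}\label{tail}
0\le2\lambda\rho-\phi(u)\le2\lambda\int e^{-\eps(w)u}\,d\nu(w).
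\end{align}

Put $J_M=M^{-1}\sum_ir_{w_i}\bar p_{w_i}$. Under $\mathbb P_\phi$, the mean of $\Phi$ per unit time is $M\int\phi'J_M$. A crossing consists of one chord starting at some time $s'$ and another ending at $s'+u$, both longer than $u$. So the mean of $C$ per unit time is at most $M^2\int J_M^2$. Equations~(\ref{Z}) and (\ref{ren}) and Jensen's inequality give
\[
\frac\Lambda M\ge\frac1M\sum_i\eps_i+\int_0^\infty(\phi'J_M-\lambda J_M^2)\,du .
\]
We have $J_M\to J$ pointwise and $J_M\le\min(W,1/u)$. The right side therefore tends to $I(\phi,\nu)$.

\subsection{Upper bound}
We show that $\limsup\Lambda/M\le I(\phi,\nu)$ for every $\phi\in\mathcal A$. The fixed point above is then a minimizer, and it is unique by strict convexity. The difficulty is that the number of crossings is not a convex function of a time-dependent chord density. We exclude time dependence by attaching a weak probe to each particle and using an $f$-sum rule.

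\emph{Step 1: the probe.} Fix $\eta\in(0,\frac12)$. Give each particle a label $\ell\in\{0,\dots,M\}$. Put $\kappa_\ell=\eta2^{-\ell}$ for $\ell\ge1$, $\kappa_0=1-\sum_{\ell\ge1}\kappa_\ell$, and $|e\rangle=\sum_\ell\sqrt{\kappa_\ell}\,|\ell\rangle$. Define
\[
\tilde X=\sum_i\big(w_iP_i\otimes|e\rangle\langle e|_i-\ell_i\big).
\]
This operator is self-adjoint, with an irreducible matrix whose off-diagonal entries are nonnegative. Let $\tilde\Lambda$ be its top eigenvalue and $\Psi$ the normalized eigenvector. A trial state with all labels zero gives $\tilde\Lambda\ge(1-\eta)\Lambda$.

Expand $\langle\Psi|e^{T(\tilde X-\tilde\Lambda)}|\Psi\rangle=1$ in powers of the $w_i$. By the Perron--Frobenius theorem the terms are positive, and they define a stationary process of jumps and labels on the whole time axis. We write $\EE$ for its expectation. It has three properties.

(i) A chord of length $u$ and label $\ell$ has the extra weight $\kappa_\ell e^{-\ell u}$. Given the jump times, the labels are thus independent, with probabilities $\kappa_\ell e^{-\ell u}/\kappa(u)$. Here $\kappa(u)=\sum_\ell\kappa_\ell e^{-\ell u}\in[1-\eta,1]$.

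(ii) The density for $r$ jumps of prescribed particles at prescribed times is at most $W^r$. It is the expectation in $\Psi$ of a product of $r$ operators of norm at most $W$ and contractions $e^{t(\tilde X-\tilde\Lambda)}$.

(iii) The operator $A=M^{-1}\sum_i\mathbf 1[\ell_i=\ell]$ is both self-adjoint and diagonal in our basis. Hence
\[
\EE[A(t)-A(0)]^2=2\langle A\Psi|1-e^{t(\tilde X-\tilde\Lambda)}|A\Psi\rangle\le t\,\big\|[A,[A,\tilde X]]\big\|\le\frac{4Wt}M .
\]

\emph{Step 2: the limiting chord density.} Let $m_M=M^{-1}\sum\delta_{(s,u)}$, summed over chords with start $s$ and length $u$. By (ii) these random measures are tight in the vague topology. Let $m$ be a subsequential limit in law. Its law is invariant under time shifts.

For continuous $F\ge0$ of compact support in $\mathbb R\times(0,\infty)$, (ii) gives
\[
\EE\,m_M(F)^r\le\Big(W^2\int F\Big)^r+O(1/M),
\]
where the error comes from repeated particles. Letting $M\to\infty$ and then $r\to\infty$ shows that $m$ almost surely has a density $j(s,u)\le W^2$.

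\emph{Step 3: the density is static.} Let $u_i(t)$ be the length of the chord of particle $i$ that covers time $t$. Put $A_f(t)=M^{-1}\sum_if(u_i(t))$. By (i) and (iii), $A_f(t)-A_f(0)\to0$ in mean square for $f(u)=e^{-\ell u}/\kappa(u)$ and each fixed $\ell$. The function $\kappa$ converges uniformly as $M\to\infty$. By the Weierstrass theorem in the variable $e^{-u}$, the conclusion extends to all continuous $f$ of compact support.

In the limit, $\int du\,f(u)\int_{t-u}^tj(s,u)\,ds$ is therefore independent of $t$. So for almost every $u$, the function $j(\cdot,u)$ has period $u$. Write $j(s,u)=\sum_lj_l(u)e^{2\pi ils/u}$. For smooth $F$ of compact support, let $\hat F(\theta,u)=\int F(s,u)e^{i\theta s}ds$ and
\[
\Gamma(t)=\iint F(s-t,u)\,[j(s,u)-j_0(u)]\,ds\,du=\sum_{l\ne0}\int j_l(u)\,\hat F(2\pi l/u,u)\,e^{2\pi ilt/u}\,du .
\]
The series converges uniformly in $t$. By the Riemann--Lebesgue lemma in the variable $1/u$, $\Gamma(t)\to0$ almost surely as $t\to\infty$. But the law of $\Gamma(t)$ does not depend on $t$. Hence $\Gamma(0)=0$, and $j(s,u)=j_0(u)$ almost surely.

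\emph{Step 4: comparison.} Let $M\Phi_1$ be the sum of $\phi(u)$ over chords starting in $(0,1)$. Let $M^2C_1$ be the number of crossings whose later chord starts in $(0,1)$. Put $J(u)=\int_u^\infty j_0$.

Crossing is an open condition, so lower semicontinuity gives $\liminf\EE C_1\ge\EE\int J^2$. Per particle and unit time, chords shorter than $u_0$ number at most $W^2u_0$ on average, by (ii). Chords longer than $u_1$ number at most $1/u_1$, since the chords of one particle tile the line. With the moment bounds of Step 2, this gives $\EE\Phi_1\to\EE\int\phi j_0=\EE\int\phi'J$. Therefore
\begin{align}\label{tangent}
\limsup\EE(\Phi_1-\lambda C_1)\le\EE\int(\phi'J-\lambda J^2)\,du\le\frac1{4\lambda}\int\phi'^2\,du .
\end{align}

Since $\kappa\le1$, the jump times in $[0,T]$ have density at most a $T$-independent constant times $e^{-\tilde\Lambda T-\lambda C/M}\prod_iw_i^{|\omega_i|}$. By Eq.~(\ref{ren}),
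\[
\EE\,e^{\lambda C/M-\Phi}\le\text{const}\cdot e^{T(\sum_i\eps_i-\tilde\Lambda)} .
\]
Jensen's inequality and $T\to\infty$ at fixed $M$ give
\[
(1-\eta)\frac\Lambda M\le\frac{\tilde\Lambda}M\le\frac1M\sum_i\eps_i+\EE(\Phi_1-\lambda C_1).
\]
Equation~(\ref{tangent}) and the limit $\eta\to0$ complete the proof.\qed

\section{Proof of Lemma~\ref{mf}}\label{B}
\subsection{Commutators of bilinears}
Let $Y_{ij}=a_ia_j+a_ja_i$ and $y=\|\sum_{ij}Y_{ij}^\dag Y_{ij}\|$. Equation~(\ref{quon}) gives $Y_{ij}a_k^\dag=(1-q)(\delta_{jk}a_i+\delta_{ik}a_j)+q^2a_k^\dag Y_{ij}$. Using this twice,
\begin{align*}
Y_{ij}Y_{kl}^\dag={}&2(1-q)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+q^4Y_{kl}^\dag Y_{ij}\\
&-q(1-q)^2\big(\delta_{jk}a_l^\dag a_i+\delta_{ik}a_l^\dag a_j+\delta_{jl}a_k^\dag a_i+\delta_{il}a_k^\dag a_j\big).
\end{align*}
Regard both sides as operator matrices with indices $(ij)$ and $(kl)$. The left side has norm $y$. By the Cauchy--Schwarz inequality, a matrix with entries $Z_\beta^\dag Z_\alpha$ in position $(\alpha,\beta)$ has norm at most $\|\sum_\alpha Z_\alpha^\dag Z_\alpha\|$. With Theorem~\ref{t1}, we obtain $y\le4(1-q)+q^4y+4q(1-q)$, so $y\le4$.

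Next,
\[
[Q(A),Q(A')]=Q([A,A'])-q\sum_{ijkl}A_{ij}A'_{kl}\big(Y_{ik}^\dag a_ja_l-a_k^\dag a_i^\dag Y_{jl}\big).
\]
We have $\|Q(A)\|\le2M\|A\|$ and $\|\sum_{jl}(a_ja_l)^\dag a_ja_l\|\le(2M)^2$. The Cauchy--Schwarz inequality then gives
\begin{align}\label{comm}
\big\|[Q(A),Q(A')]\big\|\le12M\|A\|\|A'\| .
\end{align}

\subsection{Localization of the pair field}
Put $b_j=Q(\tau_j)/2M$ for $j=1,2$. Then $B=\sqrt q\,M(b_1-ib_2)$ and $\psi^\dag_{-k\dn}\psi_{-k\dn}=q-q^2a^\dag_{k2}a_{k2}$. By Eq.~(\ref{comm}), for every $z\in\mathbb R^2$,
\begin{align}\label{sq}
\frac HM=H_z-g\sum_{j}(b_j-z_j)^2+O(1/M),\qquad H_z=\bar\xi+g|z|^2+\frac1MQ(\xi\tau_3-gz_1\tau_1-gz_2\tau_2).
\end{align}
The error is in operator norm and does not depend on $z$. A phase rotation shows that the spectrum of $H_z$ depends only on $\Delta=g|z|$. Dropping the negative square gives the upper bound in the lemma.

For the lower bound, let $\chi(x)=(2\pi\delta^2)^{-1/4}e^{-x^2/4\delta^2}$. For a self-adjoint $b$, the map $O\mapsto\int\chi(b-x)O\chi(b-x)\,dx$ averages $e^{itb}Oe^{-itb}$ over a Gaussian $t$ of variance $1/4\delta^2$. It changes $O$ by at most $\|[b,O]\|/2\delta$.

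Put $K_z=\chi(b_2-z_2)\chi(b_1-z_1)$. This operator preserves every $n_k$, and $\int K_z^\dag K_z\,d^2z=1$. By Eq.~(\ref{comm}),
\[
\int K_z^\dag\frac HMK_z\,d^2z=\frac HM+O\Big(\frac1{M\delta}\Big),\qquad
\int K_z^\dag(b_j-z_j)^2K_z\,d^2z=\delta^2+O\Big(\frac1{M\delta}\Big).
\]
Insert Eq.~(\ref{sq}) in the first integral, using the same $z$. This gives
\[
\frac HM\ge\min_z\min\operatorname{spec}H_z-O\Big(\delta^2+\frac1{M\delta}\Big),
\]
and we choose $\delta=M^{-1/3}$. The argument is unchanged if $\xi\tau_3$ is replaced by any bounded diagonal matrix.\qed

\end{document}
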